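\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}

\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\V{\mathbb{V}}\def\X{\mathbb{X}}
\def\W{\mathbb{W}}\def\T{\mathbb{T}}\def\P{\mathbb{P}}\def\E{\mathbb{E}}
\def\hP{\widehat{\mathbb{P}}}\def\hE{\widehat{\mathbb{E}}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}\def\cZ{\mathcal{Z}}\def\cS{\mathcal{S}}\def\cK{\mathcal{K}}
\def\su{\mathsf{u}}\def\sv{\mathsf{v}}\def\sw{\mathsf{w}}
\def\Surv{\mathsf{Surv}}\def\eps{\varepsilon}
\def\1{\mathbf{1}}\def\e{\mathbf{e}}
\allowdisplaybreaks

\begin{document}

\title{Branching within branching at any depth:\\ Limit theorems and last passage exponents}
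\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $r$ branching populations, each living inside the individuals of the previous one. The case $r=2$ is the host-parasite model of Alsmeyer and Gr\"ottrup. For every $r$, assuming only a first moment, we determine when the innermost population survives, the almost sure growth rate at each level, and the exact Kesten-Stigum condition, which involves $r$ entropies. We then find the Heyde-Seneta norming when some of these entropies vanish, given a moment of order above one and a nonsingular covariance. It is a power $n^{\beta}$, where $\beta$ is the persistence exponent of a Brownian last passage percolation. One vanishing entropy gives the classical $\beta=1/2$, but already at depth three every $\beta>1/2$ occurs, with bounded offspring numbers. For $r=2$ we also obtain the normalization and limit law when the entropy is negative.
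\end{abstract}

\section{Introduction}

In the \emph{branching within branching process (BwBP)} of Alsmeyer and Gr\"ottrup \cite{AG1,AG2}, parasites multiply inside the cells of a Galton-Watson tree. Such nesting can be repeated: phages live in bacteria, which live in cells. We begin by describing the model with any number $r$ of levels. Level $1$ is the outermost, and the individuals of level $r$ are called \emph{parasites}.

Let $\V^k_n:=(\N^k)^n$ and $\V^k:=\bigcup_{n\ge0}\V^k_n$ be the words that label the potential individuals of level $k$. Each level has its own empty word. For $\sv\in\V^j$, the ancestor $\sv|t$ consists of the first $t$ letters of $\sv$. For $k\le j$, the \emph{host} $\sv^k\in\V^k$ is obtained by keeping the first $k$ coordinates of every letter. All words carry independent marks $\xi(\sv)$, uniform on $[0,1]$. Equip $\X:=\N\times[0,1]$ with the product of counting and Lebesgue measure. If $(i_1,\dots,i_j)$ is the $t^{th}$ letter of $\sv$, we call
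\[
x_t(\sv):=\big(i_k,\,\xi(\sv^k|t-1)\big)_{1\le k\le j}\in\X^j
\]
its $t^{th}$ \emph{step}. The reproduction rule consists of Borel sets $\cE_k\subseteq\X^k$ with $\cE_{k+1}\subseteq\cE_k\times\X$, and $\sv\in\V^k$ is \emph{alive} if all its steps lie in $\cE_k$. Thus an individual shares its children among the daughters of its host in an arbitrary manner, which may depend on its own mark and on the marks of all its hosts. In the notation of \cite{AG2}, the BwBP is the case
\[
\cE_1=\{i_1\le N(\xi_1)\},\qquad \cE_2=\{i_1\le N(\xi_1),\ i_2\le X^{(i_1,N(\xi_1))}(\xi_2)\}.
\]

Put $\cE:=\cE_r$, let $\T_n$ be the set of living parasites in generation $n$, and define
\[
\cT^k_n:=\#\{\sv^k:\sv\in\T_n\},\qquad \cZ_n:=\cT^r_n,\qquad \Surv:=\{\cZ_n>0\text{ for all }n\}.
\]
So $\cT_n^k$ counts the contaminated individuals of level $k$. Our standing assumptions are
\begin{gather}
0<\gamma:=\E\cZ_1<\infty,\tag{A1}\\
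\P(\cT^1_n\ge2)>0\quad\text{for some }n.\tag{A2}
\end{gather}
Note that $\gamma$ is the measure of $\cE$. If (A2) fails, all parasites stay in one line of outermost hosts, a case also excluded in \cite{AG2}. Where stated, we further assume
\begin{equation}\tag{A3}
\E\cZ_1^{1+\delta}<\infty\text{ for some }\delta>0,\text{ and every }\cE_k\text{ has finite measure.}
\end{equation}
The last condition says that every level has finite mean offspring.

Two-level models go back to Kimmel \cite{Ki} and Bansaye \cite{Ba}. Their analysis in \cite{AG1,AG2} rests on the fact that the parasites along a cell line form a branching process in random environment. For $r\ge3$ the state of an outermost host is itself a tree, and this reduction is lost. Dawson and Hochberg \cite{DH} introduced multilevel models in which a host is copied together with its contents. Projections of random Cantor sets and of Mandelbrot measures, studied by Dekking and Grimmett \cite{DG} and Barral and Feng \cite{BF1,BF2}, correspond to outer levels without randomness of their own.

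\section{Main Results}

We write $\cF_n$ for the $\sigma$-field generated by the marks of words of length less than $n$, and $\cG_k$ for the one generated by all marks of levels $1,\dots,k$. A function on $\X^k$ is also viewed as a function of the first $k$ coordinates of $\X^r$. Constants $c,C>0$ may change from line to line.

\subsection{Survival and growth rates of $(\cT^k_n)_{n\ge0}$}

For $\theta\in(0,\infty)^r$, the mixed norm $\|\1_\cE\|_\theta:=g_0\in(0,\infty]$ is defined by
\begin{equation}\label{mixed}
g_r:=\1_\cE,\qquad g_{k-1}(x):=\Big(\int_\X g_k(x,z)^{\theta_k}\,dz\Big)^{1/\theta_k},\quad x\in\X^{k-1}.
\end{equation}
Put
\[
\rho_k:=\inf\big\{\|\1_\cE\|_\theta:\ 0<\theta_1\le\dots\le\theta_r<\infty,\ \theta_k=1\big\}\le\gamma .
\]

\begin{Theorem}\label{growth}
$\P(\Surv)>0$ if and only if $\rho_1>1$. In that case, for $k=1,\dots,r$,
\[
\lim_{n\to\infty}(\cT_n^k)^{1/n}=\rho_k\quad\text{a.s. on }\Surv.
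\]
\end{Theorem}

For $r=2$, let $\mu(x):=\int\1_\cE(x,z)\,dz$ be the mean number of children that a parasite puts into a daughter cell with step $x$, and let $\varphi(s):=\int\mu^s$. Then
\[
\rho_1=\inf_{0<s\le1}\varphi(s),\qquad \rho_2=\inf_{0<s\le1}\varphi(s)^{1/s}.
\]
The first formula recovers \cite[Theorem 3.3]{AG1} and \cite[Theorem 2.2]{AG2}; see also \cite{DG}. The second removes the entropy condition from \cite[Theorem 2.6]{AG2}. For general $r$, the iterated moments are those of a Parisi formula. As for generalized random energy models \cite{BK}, they are dual to constraints on partial entropies.

\subsection{Normalization of $(\cZ_n)_{n\ge0}$}

The nonnegative martingale $W_n:=\gamma^{-n}\cZ_n$ has an a.s. limit $W$. Consider the probability density $q:=\gamma^{-1}\1_\cE$ on $\X^r$ and its marginals $q_k$ on $\X^k$. Under $\hP$, let $x_1,x_2,\dots$ be iid with density $q$, and put
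\begin{equation}\label{Y}
Y^k_t:=-\log q_k(x_t),\qquad S_n^k:=Y_1^k+\dots+Y^k_n,\qquad h_k:=\hE Y_1^k .
\end{equation}
We call $h_k$ the \emph{entropy} of level $k$. It exists in $(-\infty,\infty]$ if $\E\cZ_1\log^+\cZ_1<\infty$, and $Y_1^k$ has an exponential moment under (A3); see \eqref{mom} below. Clearly $h_r=\log\gamma$.

\begin{Theorem}\label{KS}
The following are equivalent, and they imply $\{W>0\}=\Surv$ a.s.
\begin{itemize}
\item[(a)] $\P(W>0)>0$.
\item[(b)] $\E W=1$.
\item[(c)] $\E\cZ_1\log^+\cZ_1<\infty$ and $h_k>0$ for $k=1,\dots,r$.
\end{itemize}
\end{Theorem}

For $r=2$ this is \cite[Theorem 2.5]{AG2}. Our principal result concerns the boundary of the region (c), where several entropies can vanish together. Let $B=(B^1,\dots,B^d)$ be a centered Brownian motion with positive definite covariance $\Sigma$, and let
\[
L(t):=\max_{0=t_{d+1}\le t_d\le\dots\le t_1=t}\ \sum_{j=1}^d\big(B^j_{t_j}-B^j_{t_{j+1}}\big)
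\]
be its last passage value. We show in Section \ref{LPP} that there is an exponent $\beta(\Sigma)$ with
\begin{equation}\label{beta}
\P\big(L(s)<1\text{ for all }s\le t\big)\sim c\,t^{-\beta(\Sigma)}\quad\text{as }t\to\infty.
\end{equation}

\begin{Theorem}\label{HS}
Assume (A3), that $h_k\ge0$ for all $k$, and that
\[
K:=\{k:h_k=0\}=\{k_1<\dots<k_d\}
\]
is nonempty. Suppose that the covariance matrix $\Sigma$ of $(Y_1^{k_1},\dots,Y_1^{k_d})$ under $\hP$ is nonsingular. Then $\P(\Surv)>0$ and
\[
n^{\beta(\Sigma)}\,\gamma^{-n}\cZ_n\ \longrightarrow\ W^*\quad\text{in probability},
\]
where $W^*$ is finite and $\{W^*>0\}=\Surv$ a.s.
\end{Theorem}

\begin{Theorem}\label{values}
\begin{itemize}
\item[(a)] If $d=2$, define $\phi_0,\phi_1\in(0,\pi)$ by $\cos\phi_0=\mathrm{corr}(B^1_1,B^2_1)$ and $\cos\phi_1=\mathrm{corr}(B^1_1,B^1_1-B^2_1)$. Then
\[
\beta(\Sigma)=\frac12+\frac{\phi_0}{2\phi_1}.
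\]
\item[(b)] If $\Sigma$ is a multiple of the identity, then $\beta(\Sigma)=d(d+1)/4$. In particular, $\beta=1/2$ if $d=1$.
\end{itemize}
\end{Theorem}

For the branching random walk with finite variance, A\"id\'ekon and Shi \cite{AS} proved that the exponent is $1/2$. In (a), $\phi_0$ and $\phi_1$ are two angles of an arbitrary triangle in $L^2$, with vertices $0,B_1^1,B_1^2$. Hence $\beta$ takes every value in $(1/2,\infty)$. In (b), $L$ is distributed as the top eigenvalue of a Hermitian Brownian motion \cite{OY}, whose persistence is studied in \cite{GLMS}; we include a direct derivation. The next example shows that all these exponents are realized.

\begin{Exa}
Let $\Sigma=AA^{\top}$ be positive definite with $A$ lower triangular, let $\gamma>1$ and $r=d+1$. For $\eta\in\{\pm1\}^d$ put $y:=A\eta$ and $y_0:=0$. Children of level $k\le d$ have a sign $\eta_k$, coded by the parity of their label. Into each host daughter with signs $\eta_1,\dots,\eta_{k-1}$, an individual of level $k$ puts on average $\frac12e^{y_k-y_{k-1}}$ children of sign $\eta_k$. A parasite puts on average $\gamma e^{-y_d}$ children into each host daughter with signs $\eta$. Choose all these numbers as bounded nonincreasing functions of the parent's own mark, so that (A1)--(A3) hold. Backward induction gives $q_k=e^{-y_k}$, and $\eta$ is uniform under $\hP$. Thus $K=\{1,\dots,d\}$, with covariance $\Sigma$.
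\end{Exa}

Last passage percolation enters for the following reason. Two parasites first have a common ancestor, then share only a host of level $r-1$, then only one of level $r-2$, and so on. Their correlation is therefore governed by a path that runs along $S^r,S^{r-1},\dots,S^1$ in turn, and all such paths have to be controlled at once.

It remains to consider negative entropies. Assume (A3), $\gamma>1$ and $h_k<0$. If $\theta$ consists of $k$ entries $s$ followed by ones, then $\|\1_\cE\|_\theta=\gamma(\hE e^{(1-s)Y_1^k})^{1/s}$. This is less than $\gamma$ for $s$ slightly below $1$, so $\rho_r<\gamma$. For the BwBP we can give the exact order.

\begin{Theorem}\label{frozen}
Let $r=2$ and assume (A3), $\P(\Surv)>0$ and $h_1<0$. Suppose that $Y_1^1$ is not concentrated on a set $a+b\mathbb Z$. Then $\rho_2=\varphi(\alpha)^{1/\alpha}$ for some $\alpha\in(0,1)$, and
\[
n^{3/(2\alpha)}\rho_2^{-n}\cZ_n\ \xrightarrow{\ d\ }\ \Delta^{1/\alpha}\cS .
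\]
Here $\cS$ is positive and $\alpha$-stable, $\Delta$ is finite and independent of $\cS$, and $\P(\Delta>0)=\P(\Surv)$.
\end{Theorem}

If $d=1$ and $\P(\Surv)>0$, then $\Sigma$ is automatically nonsingular; see the proof of Theorem \ref{KS}. So Theorems \ref{KS}, \ref{HS} and \ref{frozen} give the normalization of $\cZ_n$ for every surviving nonlattice BwBP satisfying (A3). We do not treat singular $\Sigma$, nor the polynomial correction when $r\ge3$ and an entropy is negative.

Section \ref{LPP} provides the persistence estimates. Section \ref{SB} develops size-biasing, in the spirit of \cite{LPP}, for nested lines of descent. The theorems are proved in Section \ref{Proofs}.

\section{Last passage percolation with a barrier}\label{LPP}

No branching occurs in this section, and its notation is its own. Put
\[
\W:=\{x\in\R^d:x_1\le\dots\le x_d\},\qquad\W_+:=\{x\in\W:x_1>0\},\qquad\e:=(1,\dots,1).
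\]
For $x\in\W$ and locally bounded $f:[0,\infty)\to\R^d$ with $f_0=0$, define $\Phi_t(x,f)\in\W$ by
\[
\Phi^j_t(x,f):=\inf\Big\{x_i+\sum_{l=j}^i\big(f^l_{t_l}-f^l_{t_{l+1}}\big):\ j\le i\le d,\ 0=t_{i+1}\le t_i\le\dots\le t_j=t\Big\}.
\]
This map is coordinatewise increasing in $x$ and $2d$-Lipschitz in $f$ for the supremum norm. For real $a$ and real-valued $h$ with $h_0=0$, the definition gives
\begin{gather}
\Phi_t(x+a\e,f+h\e)=\Phi_t(x,f)+(a+h_t)\e,\label{shift}\\
x_j-2\sum_{l\ge j}\sup_{s\le t}|f^l_s|\ \le\ \Phi^j_t(x,f)\ \le\ x_j+f^j_t.\label{bounds}
\end{gather}
Cutting paths at time $s$ shows that $\Phi_{s+t}(x,f)=\Phi_t(\Phi_s(x,f),f_{s+\cdot}-f_s)$.

Hence $X_t:=\Phi_t(x,B)$ is a Markov process. We have $X^d=x_d+B^d$ and, for $j<d$,
\[
X^j_t=x_j+B^j_t-\ell^j_t,\qquad \ell_t^j:=\max_{s\le t}\,(x_j+B^j_s-X^{j+1}_s)^+,
\]
where $\ell^j$ grows only when $X^j=X^{j+1}$. Let $\tau:=\inf\{t\ge0:X^1_t\le0\}$ and
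\[
T_sF(x):=\E_x\big[F(X_{s-1}/\sqrt s);\ \tau>s-1\big],\qquad s\ge1.
\]
Brownian scaling gives $T_sT_{s'}=T_{ss'}$. Put $\psi(x):=e^{x_d^+}$ and $\|F\|:=\sup_\W|F|/\psi$. Let $\cM$ be the cone of nonnegative, coordinatewise nondecreasing Borel functions of finite norm. Every $T_s$ preserves $\cM$, and these operators are uniformly bounded for $s\le16$.

\begin{Lemma}\label{est}
Let $s\in[4,16]$, $\eps\in(0,1]$, $x\in\W$, and $F\in\cM$ with $\|F\|\le1$.
\begin{itemize}
\item[(a)] $T_s\psi(x)\le C\big((x_1^+\wedge1)\psi(x)\big)^{1/2}$.
\item[(b)] $0\le T_sF(x+\eps\e)-T_sF(x)\le C\eps^{1/8}\psi(x)$.
\item[(c)] Let $\cK\subset\W_+$ be compact and $O$ a closed ball in the interior of $\W_+$. Then the measures $T_4(x,\cdot)$, $x\in\cK$, dominate a common positive multiple of Lebesgue measure on $O$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By \eqref{bounds}, $\E_x\psi(X_{s-1}/\sqrt s)^2\le C\psi(x)$ and $\P_x(\tau>3)\le C(x_1^+\wedge1)$. Apply the Cauchy-Schwarz inequality.

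(b) If $x_1<\eps^{1/4}$, use (a). Otherwise $\P_x(\tau\le\eps)\le C\eps$ by \eqref{bounds}. Put $h_t:=t\wedge\eps$. On $\{\tau>\eps\}$, the paths $X+\eps\e$ and $X+h\e$ both survive until time $\eps$ and agree afterwards. By \eqref{shift}, the first is the process started at $x+\eps\e$. The second is the process started at $x$ and driven by $B+h\e$. By the Cameron-Martin formula, the law of $B+h\e$ has a density with respect to that of $B$ which is within $C\sqrt\eps$ of $1$ in $L^2$. Cauchy-Schwarz now bounds the difference by $C\sqrt\eps\,\psi(x)$.

(c) Let $a:=\min_\cK x_1$ and $f^j_t:=-a5^{-j}t$. For $x\in\cK$, \eqref{bounds} gives $\Phi^1_t(x,f)\ge a/2$ for $t\le1$ and $\Phi_1^{j+1}(x,f)-\Phi_1^j(x,f)\ge a5^{-j}/2$. With positive probability, $B$ is as close to $f$ on $[0,1]$ as we wish. Then $\tau>1$, and $X_1$ lies in a fixed compact subset of the interior of $\W_+$. From there $X$ moves like $B$ until it leaves the interior. Brownian motion killed on leaving a connected open set has a positive continuous transition density, which proves (c).
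\end{proof}

\begin{Prop}\label{BM}
There are $\beta>0$, a continuous $U\in\cM$ which is positive exactly on $\W_+$, and a probability measure $\nu$ on $\W_+$ which integrates $\psi$ and charges every ball in $\W_+$, such that for all Borel $F$ of finite norm and all $s\ge1$
\[
\|s^\beta T_sF-\nu(F)U\|\le Cs^{-c}\|F\|.
\]
\end{Prop}

Since $\Phi^1_t(\e,-B)=1-L(t)$, the choice $F=1$, $x=\e$ proves \eqref{beta}.

\begin{proof}
\textsc{Step 1: An eigenfunction.} We use the resolvent argument of Krein-Rutman theory. Let $T:=T_4$ and $\chi:=\lim_n\|T^n\psi\|^{1/n}$, the spectral radius of $T$. It is positive because $T\1_O\ge c\1_O$ by Lemma \ref{est}(c). For $0<z<1/\chi$, the function $G_z:=\sum_{n\ge0}z^nT^n\psi\in\cM$ satisfies
\[
zTG_z=G_z-\psi\le(1-\|G_z\|^{-1})\,G_z .
\]
Iterating and using $\psi\le G_z$, we get $z\chi\le1-\|G_z\|^{-1}$. Thus $\|G_z\|\to\infty$ as $z\uparrow1/\chi$.

The functions $TF/\psi$ with $F\in\cM$, $\|F\|\le1$, are locally equicontinuous by Lemma \ref{est}(b) and monotonicity. By Lemma \ref{est}(a) they are uniformly small outside large compact subsets of $\W_+$. So they form a relatively compact family. Hence $G_z/\|G_z\|$ converges in norm along a subsequence to a continuous $U\in\cM$ with $\|U\|=1$ and $TU=\chi U$. By Lemma \ref{est}(c), $U>0$ on $\W_+$.

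\textsc{Step 2: Convergence.} On $\W_+$ consider the Markov kernel and the function
\[
P(x,dy):=\frac{T(x,dy)\,U(y)}{\chi U(x)},\qquad\Lambda:=\frac{\psi}{U}\ge1 .
\]
By Lemma \ref{est}(a), $P\Lambda\le\Lambda/2+C$ and the sublevel sets of $\Lambda$ are relatively compact in $\W_+$. By Lemma \ref{est}(c), $P$ dominates a fixed nonzero measure on each of them. These are the hypotheses of Harris' theorem \cite[Theorem 1.2]{HM}. It provides an invariant law $\varpi$ such that $|P^nf-\varpi(f)|\le Ce^{-cn}\Lambda$ whenever $|f|\le\Lambda$. With $\nu:=U^{-1}\varpi$, this reads
\begin{equation}\label{harris}
\|\chi^{-n}T^nF-\nu(F)U\|\le Ce^{-cn}\|F\|.
\end{equation}
Invariance and Lemma \ref{est}(c) show that $\nu$ charges all balls. Rescale $U$ and $\nu$ so that $\nu(1)=1$.

\textsc{Step 3: General $s$.} Since $T_s$ commutes with $T$, \eqref{harris} applied to $T_sU$ gives $T_sU=\chi(s)U$ for some number $\chi(s)$. This function of $s$ is measurable and multiplicative, with $\chi(4)=\chi>0$. Hence $\chi(s)=s^{-\beta}$. The assertion follows from \eqref{harris} on writing $T_s=T_{s'}T^n$ with $s'\in[1,4]$. Finally $\beta\ge1/2$, because $X^1\le x_1+B^1$.
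\end{proof}

Now let $S$ be a centered random walk in $\R^d$ with covariance $\Sigma$ and $\E e^{\delta|S_1|}<\infty$ for some $\delta>0$. Then $R_n:=\Phi_n(R_0,S_{\lfloor\cdot\rfloor})$ is a Markov chain. Given a barrier $g$ with $|g(t)|\le t^{1/4}$, put
\[
Q_{m,n}F(x):=\E\big[F(R_n/\sqrt n);\ R^1_t>g(t)\text{ for }t=m,\dots,n\ \big|\ R_m=x\sqrt m\,\big].
\]
We transfer Proposition \ref{BM} to these operators by strong approximation, as Denisov and Wachtel \cite{DW} did for random walks in cones.

\begin{Prop}\label{RW}
There are $m_0,c,C$, not depending on $g$, such that for $m\ge m_0$, $n\ge4m$ and $F\in\cM$
\[
\big\|(n/m)^\beta Q_{m,n}F-\nu(F)U\big\|\le C\big(m^{-c}+(m/n)^c\big)\|F\|.
\]
\end{Prop}

\begin{proof}
Let $\|F\|\le1$, and suppose first that $s:=n/m\in[4,16]$. By Zaitsev's multidimensional Koml\'os-Major-Tusn\'ady theorem \cite{Za}, for each $N$ one can couple $S$ and $B$ so that $\E\exp(c\max_{t=1,\dots,N}|S_t-B_t|)\le CN^C$. Thus we may assume that $\sup_{t\le16m}|S_{\lfloor t\rfloor}-B_t|\le m^{1/4}$ outside an event of probability $Cm^{-2}$.

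For $m\ge m_0$, the second moment of $\psi(R_n/\sqrt n)$ given $R_m=x\sqrt m$ is at most $C\psi(x)$. Put $\eps:=(2d+2)m^{-1/4}$. The Lipschitz property of $\Phi$, \eqref{shift}, monotonicity of $F$ and Cauchy-Schwarz give
\[
T_sF(x-\eps\e)-Cm^{-1}\psi(x)\ \le\ Q_{m,n}F(x)\ \le\ T_sF(x+\eps\e)+Cm^{-1}\psi(x).
\]
So Lemma \ref{est}(b) yields
\begin{equation}\label{block}
\|Q_{m,n}F-T_{n/m}F\|\le Cm^{-c}\qquad(4m\le n\le16m).
\end{equation}

In general, choose $J$ with $4^Jm\le n<4^{J+1}m$. Put $n_j:=4^jm$ for $j<J$, $n_J:=n$ and $Q_j:=Q_{n_j,n_{j+1}}$. Reading $T_1$ and empty products as the identity, we have
\[
Q_{m,n}F-T_{n/m}F=\sum_{j<J}Q_0\cdots Q_{j-1}\,(Q_j-T_{n_{j+1}/n_j})\,T_{n/n_{j+1}}F .
\]
The function $T_{n/n_{j+1}}F$ lies in $\cM$ and has norm at most $C(n_j/n)^\beta$ by Proposition \ref{BM}. With $a_j:=4^{j\beta}\|Q_0\cdots Q_{j-1}\psi\|$, \eqref{block} therefore gives
\[
(n/m)^\beta\|Q_{m,n}F-T_{n/m}F\|\le Cm^{-c}\sum_{j<J}4^{-cj}a_j .
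\]
Taking $F=\psi$ and $n=4^Jm$ shows that $a_J\le C+C\sum_{j<J}4^{-cj}a_j$. By the discrete Gronwall inequality, the $a_j$ are bounded uniformly in $m$ and $g$. The last display is then at most $Cm^{-c}$, and Proposition \ref{BM} completes the proof.
\end{proof}

\section{Size-biased lines of descent}\label{SB}

\subsubsection*{A zero-one principle}

The descendants of $\sv\in\T_n$ form a copy of the whole process, driven by the marks $\xi(\sv^k\su)$, $\su\in\V^k$, $k\le r$. This copy is independent of $\cF_n$. Copies belonging to parasites with distinct outermost hosts are independent.

\begin{Lemma}\label{01}
Let $G$ be an event of positive probability. Almost surely on $\Surv$, $G$ occurs for the copy generated by some living parasite. Moreover, $\cT^1_n\to\infty$ a.s. on $\Surv$.
\end{Lemma}

\begin{proof}
Iterating (A2) gives $\P(\sup_n\cT_n^1\ge M)>0$ for every $M$. On $\{\cZ_m>0\}$, the conditional probability of this event given $\cF_m$ is at least as large. By L\'evy's zero-one law it occurs a.s. on $\Surv$.

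At the first time when $\cT^1_n\ge M$, pick $M$ parasites with distinct outermost hosts. The number of their copies for which $G$ occurs is binomial with parameters $M$ and $\P(G)$. Letting $M\to\infty$ proves the first claim. With $G=\Surv$, this binomial number is a lower bound for $\liminf_n\cT^1_n$, which proves the second.
\end{proof}

\subsubsection*{One line of descent}

In the rest of this section, $q$ is any probability density on $\X^r$ that vanishes outside $\cE$. We define $\hP$, $Y^k_t$, $S^k_n$ and $h_k=h_k(q)$ as in \eqref{Y}, and put $q_0:=1$. For $\sv\in\V_n^r$ and a nonnegative function $F$ of $n$ steps, let
\[
\Pi(\sv):=\prod_{t\le n}q(x_t(\sv)),\qquad F(\sv):=F(x_1(\sv),\dots,x_n(\sv)),\qquad W_n[F]:=\sum_{\sv\in\V^r_n}\Pi(\sv)F(\sv).
\]
We write $W_n[A]$ for $W_n[\1_A]$. The marks in the steps of a fixed word are independent. Integrating over them and summing over the letters gives
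\begin{equation}\label{one}
\E W_n[F]=\hE F,\qquad \E\big(W_n[F]\,\big|\,\cF_m\big)=W_m\big[\hE(F|x_1,\dots,x_m)\big]\quad(m\le n).
\end{equation}
In the same way, $W^k_n:=\sum_{\su\in\V^k_n}\prod_{t\le n}q_k(x_t(\su))$ is a martingale for each $k$, and $W_1^k=\E(W_1^r|\cG_k)$. For $x=(i_j,\xi_j)_{j\le r}$, put
\[
b_k(x):=\sum_{i'\in\N^k}q_k\big((i'_j,\xi_j)_{j\le k}\big),\qquad b_0:=1,\qquad b:=\max_{0\le k\le r}b_k .
\]
Then $e^{-Y^k_t}\le b(x_t)$, and $\hE f(b_k(x_1))=\E W_1^kf(W_1^k)$ for $f\ge0$. For $q=\gamma^{-1}\1_\cE$, Jensen's inequality therefore gives
\begin{equation}\label{mom}
\begin{gathered}
\E\cZ_1\log^+\cZ_1<\infty\iff\hE\log^+b_r(x_1)<\infty\iff\hE\log b(x_1)<\infty,\\
\text{(A3)}\ \Longrightarrow\ \hE\,b(x_1)^\delta<\infty\ \text{ and }\ \hE e^{Y_1^k}\le{\textstyle\int}\1_{\cE_k}<\infty .
\end{gathered}
\end{equation}

\subsubsection*{Two lines of descent}

A \emph{profile} of length $n$ is a nonincreasing map $\kappa:\{0,\dots,n\}\to\{0,\dots,r\}$ with $\kappa(0)=r$. Let $\sigma(\kappa)$ be the last $t$ with $\kappa(t)\ge1$. At most $(\sigma+1)^r$ profiles of length $n$ have a given value $\sigma$, and there are at most $(n+1)^r$ in all. A pair $\sv,\sw\in\V_n^r$ has the profile
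\[
\kappa_{\sv,\sw}(t):=\#\{k\ge1:\sv^k|t=\sw^k|t\}.
\]
Define
\[
\Gamma(\kappa):=\prod_{t:\,\kappa(t)=\kappa(t-1)}q_{\kappa(t)}(x_t)\prod_{t:\,\kappa(t)<\kappa(t-1)}b(x_t).
\]

\begin{Lemma}\label{pair}
For every profile $\kappa$ of length $n$ and every event $A$ determined by $x_1,\dots,x_n$,
\[
\E\sum_{\sv,\sw:\,\kappa_{\sv,\sw}=\kappa}\Pi(\sv)\1_A(\sv)\Pi(\sw)\ \le\ \hE\big[\Gamma(\kappa);A\big].
\]
\end{Lemma}

\begin{proof}
Fix $\sv$ and condition on its steps. If $\kappa_{\sv,\sw}=\kappa$, then $x_t(\sw)$ shares its first $\kappa(t)$ labels and its first $\kappa(t-1)$ marks with $x_t(\sv)$. All other marks in the steps of $\sw$ are independent of each other and of the steps of $\sv$. Integrate over these marks and sum over all values of the other labels. The result is a product over $t$. The $t^{th}$ factor equals $q_{\kappa(t)}(x_t(\sv))$ if $\kappa(t)=\kappa(t-1)$, and is at most $b_{\kappa(t-1)}(x_t(\sv))$ otherwise. Now apply \eqref{one}.
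\end{proof}

\begin{Lemma}\label{UI}
Suppose that $\hE\log b(x_1)<\infty$ and $0<c_k<h_k(q)$ for $k=1,\dots,r$. Then $(W_n[1])_{n\ge0}$ is uniformly integrable, and with positive probability
\[
\liminf_{n\to\infty}\frac1n\log\cT^k_n\ \ge\ \min_{j\ge k}c_j\quad\text{for all }k.
\]
\end{Lemma}

\begin{proof}
Choose $a>0$ with $\hE(Y_1^k\wedge a)>c_k$ for all $k$. A profile has at most $r$ jumps, all at times at most $\sigma+1$, where $\sigma=\sigma(\kappa)$. Hence
\[
\log\Gamma(\kappa)\le-\sum_{t=1}^{\sigma}\big(Y_t^{\kappa(t)}\wedge a\big)+r\max_{t\le\sigma+1}\big(a+\log b(x_t)\big).
\]
The sum consists of at most $r$ random walk increments over subintervals of $[0,\sigma]$, and $\log b(x_t)=o(t)$ a.s. By the strong law of large numbers,
\[
\sup_{\kappa}\ \Gamma(\kappa)\exp\Big(\sum_{t=1}^{\sigma(\kappa)}c_{\kappa(t)}\Big)<\infty\quad\hP\text{-a.s.},
\]
where $\kappa$ ranges over profiles of all lengths. Let $A_n$ be the event that the supremum over lengths at most $n$ does not exceed $y$. These events decrease, and $\inf_n\hP(A_n)\to1$ as $y\to\infty$. Lemma \ref{pair} gives
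\[
\sup_n\E W_n[A_n]^2\le y\sum_{\sigma\ge0}(\sigma+1)^re^{-\sigma\min_jc_j}<\infty .
\]
Since $\E W_n[A_n^c]=\hP(A_n^c)$, uniform integrability follows.

By \eqref{one}, $W_n[A_n]$ is a supermartingale. It is bounded in $L^2$, so for large $y$ its limit is positive with positive probability. By Cauchy-Schwarz, $W_n[A_n]^2\le\cT^k_nJ_n$, where
\[
J_n:=\sum_{\sv^k=\sw^k}\Pi(\sv)\1_{A_n}(\sv)\Pi(\sw).
\]
Only profiles with $\kappa(n)\ge k$ contribute to $J_n$. So $\E J_n\le y(n+1)^r\exp(-n\min_{j\ge k}c_j)$ by Lemma \ref{pair}. Markov's inequality and the Borel-Cantelli lemma finish the proof.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{growth}]
\textsc{Step 1: Upper bound and extinction.} Let $\theta_1\le\dots\le\theta_r$. Put $G_r:=\1_{\T_n}$ and
\[
G_{k-1}(\su):=\Big(\sum_{\sv\in\V^k_n:\ \sv^{k-1}=\su}G_k(\sv)^{\theta_k}\Big)^{1/\theta_k},
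\]
where for $k=1$ the sum runs over all of $\V_n^1$. We claim that, with $g_k$ from \eqref{mixed},
\[
\E\big(G_k(\sv)^{\theta_k}\,\big|\,\cG_k\big)\le\prod_{t\le n}g_k(x_t(\sv))^{\theta_k},\qquad\sv\in\V_n^k,\ 1\le k\le r.
\]
This is an equality for $k=r$. If it holds for $k$, then summing over the labels and integrating over the marks of level $k$ gives
\[
\E\big(G_{k-1}(\su)^{\theta_k}\,\big|\,\cG_{k-1}\big)\le\prod_{t\le n}g_{k-1}(x_t(\su))^{\theta_k}.
\]
For $k\ge2$, Jensen's inequality replaces $\theta_k$ by $\theta_{k-1}$ and proves the claim. For $k=1$ we obtain $\E G_0^{\theta_1}\le\|\1_\cE\|_\theta^{n\theta_1}$.

Now let $\theta_k=1$. We have $G_k\ge1$ on contaminated individuals, and $\ell^p$-norms decrease in $p$. Hence $G_0\ge\cT_n^k$. By Markov's inequality and Borel-Cantelli, $\limsup_n(\cT^k_n)^{1/n}\le\rho_k$ a.s. We also get $\E\cT^1_n\le\rho_1^n$. If $\rho_1\le1$, Fatou's lemma and Lemma \ref{01} therefore give $\P(\Surv)=0$.

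\textsc{Step 2: A variational inequality.} Let $\cE^{(M)}$ be the part of $\cE$ where all labels are at most $M$. Call a probability density \emph{tame} if it is bounded and vanishes outside some $\cE^{(M)}$. Tame densities form a convex set on which each $h_k$ is finite and concave, and $h_r\le\log\gamma$. For each of them, $b$ is bounded. For $\lambda\in[0,\infty)^r$ put
\[
a_j:=\sum_{i\ge j}\lambda_i,\qquad\Psi(\lambda):=\sup_{q\text{ tame}}\sum_j\lambda_jh_j(q).
\]
Assume from now on that $\rho_1>1$. We claim that
\begin{equation}\label{var}
\Psi(\lambda)\ge a_j\log\rho_j\quad\text{whenever }a_j>0.
\end{equation}

Suppose first that $\lambda_r>0$, and set $\theta_j:=1/a_j$. For large $M$, define $g_k$ by \eqref{mixed} with $\cE^{(M)}$ in place of $\cE$. Let $q:=\prod_j(g_j/g_{j-1})^{\theta_j}$ where all $g_j$ are positive, and $q:=0$ elsewhere. Integrating one coordinate at a time shows that $q$ is a probability density with marginals $q_k=\prod_{j\le k}(g_j/g_{j-1})^{\theta_j}$. Consequently
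\[
-\sum_k\lambda_k\log q_k=\log g_0\quad\text{on }\{q>0\}.
\]
Let $q'$ be $q$ conditioned on $\{\min_jg_j\ge\eps\}$, and let $z$ be the $q$-mass of that set. Then $q'$ is tame and $q'_k\le q_k/z$. Thus $\sum_k\lambda_kh_k(q')\ge\log g_0+a_1\log z$. Letting $\eps\to0$ and then $M\to\infty$, we obtain
\[
\Psi(\lambda)\ge\log\|\1_\cE\|_\theta=a_j\log\|\1_\cE\|_{a_j\theta}\ge a_j\log\rho_j .
\]
Increasing $\lambda_r$ by $\eps$ increases $\Psi$ by at most $\eps\log\gamma$. So \eqref{var} also holds if $\lambda_r=0$.

\textsc{Step 3: Lower bound.} Fix $k$. For nondecreasing $\theta$ with $\theta_k=1$ we have $\|\1_\cE\|_\theta\ge\rho_1^{1/\theta_1}\ge\rho_1$, so $\rho_k>1$. Let $0<f<\log\rho_k$. We claim that some tame $q$ satisfies
\[
h_j(q)>0\ \text{ for }j<k,\qquad h_j(q)>f\ \text{ for }j\ge k.
\]
Otherwise the convex set $\{y\in\R^r:y\le(h_j(q))_j\text{ for some tame }q\}$ can be separated from the open orthant described by these inequalities. This yields $\lambda\ge0$, $\lambda\ne0$, with $\Psi(\lambda)\le fa_k$. That contradicts \eqref{var}, with $j=k$ if $a_k>0$ and with $j=1$ if $a_k=0$.

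By Lemma \ref{UI}, $\liminf_nn^{-1}\log\cT_n^k\ge f$ with positive probability. In particular $\P(\Surv)>0$. By Lemma \ref{01} the inequality holds a.s. on $\Surv$. Let $f\uparrow\log\rho_k$.
\end{proof}

From here on, $q=\gamma^{-1}\1_\cE$, so that $W_n[1]=W_n^r=W_n$.

\begin{proof}[Proof of Theorem \ref{KS}]
Lemma \ref{UI} and \eqref{mom} show that (c) implies (b), which implies (a). Given (a), Lemma \ref{01} with $G=\{W>0\}$ gives $\{W>0\}=\Surv$ a.s.

It remains to deduce (c) from (a). Choose $y$ such that $\E[W;\Omega_y]>0$, where $\Omega_y:=\{W_n^k\le y\text{ for all }n,k\}$. On $\Omega_y$, the steps of every $\sv\in\T_n$ satisfy
\begin{equation}\label{nec}
S^k_t\ge-\log y\quad\text{and}\quad b_r(x_t)\le y\gamma^{t-1}
\end{equation}
for all $t\le n$ and all $k$. Indeed, $e^{-S_t^k(\sv)}$ is one term of $W_t^k$, and $\gamma b_r(x_t(\sv))$ is the number of children of $\sv|t-1$. By \eqref{one} and Fatou's lemma, \eqref{nec} holds for all $t,k$ with positive $\hP$-probability.

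The second Borel-Cantelli lemma now gives $\hE\log^+b_r(x_1)<\infty$, and thus $\E\cZ_1\log^+\cZ_1<\infty$. Each random walk $S^k$ is bounded below with positive probability, so either $h_k>0$ or $Y_1^k=0$ a.s. In the second case, every contaminated individual of level $k$ contributes $1$ to $W_n^k$. Then $\cT^1_n\le\cT_n^k\le W_n^k$ is a.s. bounded. By Lemma \ref{01} this forces $\P(\Surv)=0$, contrary to (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{HS}]
Like the proofs in \cite{AS,BM} for one level, ours combines a barrier with conditional first and second moments. By \eqref{mom}, Section \ref{LPP} applies under $\hP$ to $S=(S^{k_1},\dots,S^{k_d})$. We take $R_0=0$, so that
\[
R^1_t=\min\Big\{\sum_{s=1}^tY_s^{\kappa(s)}:\ \kappa:\{1,\dots,t\}\to K\text{ nonincreasing}\Big\}.
\]

\textsc{Step 1: A barrier that costs nothing.} Fix such a $\kappa$. Truncate $\sv\in\V^r_t$ by keeping only the first $\kappa(s)$ coordinates of its $s^{th}$ letter. Since $\kappa$ is nonincreasing, the truncated word determines the first $\kappa(s)$ coordinates of $x_s(\sv)$ for every $s$, given the marks. It thus determines $\prod_{s\le t}q_{\kappa(s)}(x_s(\sv))$. The sum of these products over all \emph{truncated} words has mean $\prod_s\int q_{\kappa(s)}=1$. Markov's inequality and a union bound over $\kappa$ give
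\[
\P\big(R^1_t(\sv)\le-t^{1/4}\text{ for some }\sv\in\T_t\big)\le(t+1)^re^{-t^{1/4}}.
\]
For $l\ge m_0$, put $A_n:=\{R_t^1>-t^{1/4}\text{ for }l\le t\le n\}$. It follows that
\begin{equation}\label{free}
\lim_{l\to\infty}\P\big(W_n=W_n[A_n]\text{ for all }n\ge l\big)=1 .
\end{equation}

\textsc{Step 2: Conditional means.} In Steps 2 and 3, $l$ is fixed and constants may depend on it. Let $m\ge4l$ and $m^2\le n\le m^3$. Put
\[
F_m:=m^\beta U(R_m/\sqrt m)\1_{A_m},\qquad A':=A_m\cap\{R_t^1>t^{1/4}\text{ for }m\le t\le n\}\subseteq A_n .
\]
Proposition \ref{RW}, applied to $\psi$ between times $l$ and $m$, gives $\hE[\psi(R_m/\sqrt m);A_m]\le Cm^{-\beta}$. Apply it again to $F=1$ between times $m$ and $n$, with the barriers $\mp t^{1/4}$. For both $A=A_n$ and $A=A'$ we obtain
\begin{equation}\label{mean}
\hE\,\big|n^\beta\,\hP(A|x_1,\dots,x_m)-F_m\big|\le Cm^{-c}.
\end{equation}

Let $G$ be the event on which $|Y_t^k|\le m^{1/8}$ and $\log b(x_t)\le m^{1/8}$ for all $k$ and $t\le n$, and on which also
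\[
S^k_t-S^k_s\ge S^{k'}_t-S^{k'}_s-m^{1/8}\qquad(s\le t\le n,\ k\notin K,\ k'\in K).
\]
The walks $S^k-S^{k'}$ have positive drift. So \eqref{mom} and Chernoff's bound give $\hP(G^c)\le Cn^2e^{-cm^{1/8}}$. Hence \eqref{mean} also holds for $A'':=A'\cap G$. By \eqref{one},
\begin{equation}\label{mean2}
n^\beta\,\E\big|W_n[A_n]-W_n[A'']\big|+\E\big|n^\beta\,\E(W_n[A'']|\cF_m)-W_m[F_m]\big|\le Cm^{-c}.
\end{equation}

\textsc{Step 3: Conditional variances.} Group the terms of $W_n[A'']$ according to $\sv^1|m$. Given $\cF_m$, the groups are independent. Two parasites belong to the same group exactly when their profile has $\sigma\ge m$. Lemma \ref{pair} thus gives
\[
\E\,\mathrm{Var}\big(W_n[A'']\,\big|\,\cF_m\big)\le\sum_{\kappa:\,\sigma(\kappa)\ge m}\hE[\Gamma(\kappa);A''].
\]
Fix a nondecreasing map $\iota:\{1,\dots,r\}\to K$ that is the identity on $K$. On $A''$, a profile with $\sigma\ge m$ satisfies
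\[
\log\Gamma(\kappa)\le-\sum_{t=1}^\sigma Y_t^{\kappa(t)}+2rm^{1/8}\le-\sum_{t=1}^\sigma Y_t^{\iota(\kappa(t))}+3rm^{1/8}\le-R_\sigma^1+3rm^{1/8},
\]
and $R^1_\sigma>m^{1/4}$. The expected conditional variance is therefore at most $(n+1)^r\exp(-m^{1/4}+3rm^{1/8})$. This decays faster than any power of $m$. Together with \eqref{mean2}, we get
\[
\E\big|n^\beta W_n[A_n]-W_m[F_m]\big|\le Cm^{-c}\qquad(m^2\le n\le m^3).
\]
For large $n$ and $n\le n'\le2n$, we may use $m=\lfloor\sqrt n\rfloor$ for both $n$ and $n'$. Thus
\[
\E\big|n^\beta W_n[A_n]-(n')^\beta W_{n'}[A_{n'}]\big|\le Cn^{-c}.
\]
These bounds are summable along powers of $2$, so $n^\beta W_n[A_n]$ converges in $L^1$ to some $W^{*}_l$. By \eqref{free}, $n^\beta W_n$ converges in probability to a finite limit $W^*$, and $W^*\ge W_l^*$.

\textsc{Step 4: Positivity.} The expectations $\hE\psi(R_l/\sqrt l)$ are bounded for large $l$. So Proposition \ref{RW} gives, with $C$ independent of $l$,
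\[
\E W_l^*=\lim_{n\to\infty}n^\beta\,\hP(A_n)\ge l^\beta\big(\hE\,U(R_l/\sqrt l)-Cl^{-c}\big).
\]
By Donsker's theorem, $\liminf_l\hE\,U(R_l/\sqrt l)\ge\E\,U(\Phi_1(0,B))$. The right side is positive, because $\Phi_1(0,f)=\e$ for $f_t=t\e$ and $B$ has full support. Thus $\P(W^*>0)>0$, and in particular $\P(\Surv)>0$. Lemma \ref{01} now gives $\{W^*>0\}=\Surv$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Suppose that $H$ is continuous on the closure of $\W_+$, smooth near $\W_+$, homogeneous of degree $p>0$ and positive in the interior. Suppose also that
\[
\sum_{i,j}\Sigma_{ij}\partial_i\partial_jH=0,\qquad H=0\text{ on }\{x_1=0\},\qquad\partial_jH=0\text{ on }\{x_j=x_{j+1}\}.
\]
By It\^o's formula, $H(X_{t\wedge\tau})$ is a local martingale, and by \eqref{bounds} it is a martingale. Extending $H$ by zero, we get $T_sH=s^{-p/2}H$. Since $\nu(H)>0$, Proposition \ref{BM} forces $\beta=p/2$. It remains to find $H$.

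(a) We use a wedge function of the kind introduced by Varadhan and Williams \cite{VW}. Let $e_1,e_2$ be the unit vectors. Choose a linear map $\zeta:\R^2\to\mathbb C$ that turns $B$ into a standard planar Brownian motion, with $\zeta(e_2)>0$ and $\mathrm{Im}\,\zeta(e_1)>0$. The Gram matrix of $\zeta(e_1),\zeta(e_2)$ is $\Sigma^{-1}$, so $\arg\zeta(e_1)=\pi-\phi_0$. The same computation for $B=B^1\e+(B^2-B^1)e_2$ gives $\arg\zeta(\e)=\phi_1$.

Take $H:=\mathrm{Im}\,\zeta^p$ with $p:=1+\phi_0/\phi_1$. It is positive on $\W_+$, because $p\phi_1=\phi_0+\phi_1<\pi$. On the diagonal, $\partial_1H=p\,\mathrm{Im}(\zeta^{p-1}\zeta(e_1))=0$, because $(p-1)\phi_1+\pi-\phi_0=\pi$.

(b) Following the form of the determinants in \cite{Wa}, put
\[
v(z):=(z,z^3,\dots,z^{2d-1})^\top,\qquad H(x):=\det\big(v(x_1),v'(x_2),\dots,v^{(d-1)}(x_d)\big).
\]
The degree of $H$ is $d^2-d(d-1)/2=d(d+1)/2$. The first column vanishes at $x_1=0$, and $\partial_jH$ has two equal columns if $x_j=x_{j+1}$. Since $v''=Nv$ for a nilpotent matrix $N$, the Laplacian of $H$ is $\mathrm{tr}(N)H=0$.

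Suppose that $H(x)=0$ with $0=:x_0<x_1<\dots<x_d$. Then some odd polynomial $P\ne0$ of degree less than $2d$ has $P^{(j-1)}(x_j)=0$ for $j=1,\dots,d$. By induction, none of these $d$ polynomials vanishes identically. Let $N_j(z)$ be the number of sign changes in $P^{(j)}(z),P^{(j+1)}(z),\dots$. The Budan-Fourier theorem gives
\[
N_{j-1}(x_{j-1})\ge1+N_{j-1}(x_j)\ge1+N_j(x_j).
\]
Hence $N_0(0)\ge d$, which is impossible because $P$ has at most $d$ nonzero coefficients. So $H$ or $-H$ is positive in the interior of $\W_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frozen}]
\textsc{Step 1: The branching random walk of means.} By Theorem \ref{growth}, $\varphi\ge\rho_1>1$ on $(0,1]$. So $s^{-1}\log\varphi(s)\to\infty$ as $s\downarrow0$, while the derivative of this function at $1$ is $-h_1>0$. Its minimum is therefore attained at some $\alpha\in(0,1)$, where $\alpha\varphi'(\alpha)=\varphi(\alpha)\log\varphi(\alpha)>0$.

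Write $\rho:=\rho_2$. For $\su\in\V^1$, let $Z_\su$ be the number of parasites in $\su$ and $M_\su:=\prod_t\mu(x_t(\su))$. The cells with $M_\su>0$, placed at
\[
V(\su):=\alpha(|\su|\log\rho-\log M_\su),
\]
form a supercritical nonlattice branching random walk. With sums over its first generation, we have $\E\sum e^{-V}=1$, $\E\sum Ve^{-V}=0$ and $\E\sum V^2e^{-V}<\infty$. Moreover, $\sum(1+V^+)e^{-V}$ has a moment of order above one. This follows from (A3), H\"older's inequality and the bound $\sum M_\su^s\le N^{1-s}(\sum M_\su)^s$ for $0<s<1$, where $N$ is the number of daughter cells.

Under these conditions, Madaule \cite[Propositions 2.1, 2.2 and Theorem 2.3]{Ma} proved the following; see also \cite{BRV}. The variables $H_n:=(n+1)^{3/(2\alpha)}\rho^{-n}\sum_{|\su|=n}M_\su$ satisfy
\begin{equation}\label{Mad}
\sup_n\E H_n^s<\infty\quad(0<s<\alpha),\qquad H_n\xrightarrow{\ d\ }D^{1/\alpha}\cS .
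\end{equation}
Here $D:=\lim_n\sum_{|\su|=n}V(\su)e^{-V(\su)}$ is finite, nonnegative and not a.s. zero, and $\cS$ is an independent positive $\alpha$-stable variable. A superscript $\su$ will refer to the subtree at $\su$. Since $\sum_{|\su|=n}e^{-V(\su)}\to0$ a.s., we have $D=\sum_{|\su|=1}e^{-V(\su)}D^\su$.

\textsc{Step 2: Late fluctuations of the parasites are negligible.} For the moment, start with $z$ parasites in the root cell. Put
\[
H_{m,n}:=\frac{(n+1)^{3/(2\alpha)}}{\rho^{n}}\,\E(\cZ_n|\cG_1\vee\cF_m)=\Big(\frac{n+1}{n-m+1}\Big)^{3/(2\alpha)}\rho^{-m}\sum_{|\su|=m}Z_\su H^\su_{n-m}.
\]
Then
\[
|H_{t,n}-H_{t-1,n}|\le(t+1)^{3/(2\alpha)}\rho^{-t}\sum_{|\su|=t}\big|Z_\su-\mu(x_t(\su))Z_{\su|t-1}\big|\,H^\su_{n-t}.
\]
Since $\varphi'(\alpha)>0$, we can choose $p\in(1,2\wedge(1+\delta))$ and then $s\in(0,\alpha)$ with $\varphi(s/p)<\rho^s$.

Let $\mu_p(x)$ be the $p^{th}$ moment of the offspring number whose mean is $\mu(x)$. Then $\int\mu_p\le\E\cZ_1^p$ for a single initial parasite, so $\int\mu_p^{s/p}<\infty$ by (A3). The von Bahr-Esseen inequality gives
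\[
\E\big(|Z_\su-\mu(x_t(\su))Z_{\su|t-1}|^p\,\big|\,\cG_1\big)\le Cz\,M_{\su|t-1}\,\mu_p(x_t(\su)).
\]
Now use subadditivity of $x\mapsto x^s$, the independence of $H^\su_{n-t}$ and $\cF_t$, Jensen's inequality and \eqref{Mad}. Uniformly in $n\ge m$, we obtain
\begin{equation}\label{late}
\E|H_{n,n}-H_{m,n}|^s\le Cz^{s/p}\sum_{t>m}(t+1)^{3/2}\Big(\frac{\varphi(s/p)}{\rho^s}\Big)^t\le Cz^{s/p}e^{-cm}.
\end{equation}

\textsc{Step 3: The limit.} Let $z=1$. For fixed $m$, \eqref{Mad} and stability show that
\[
H_{m,n}\xrightarrow{\ d\ }\Delta_m^{1/\alpha}\cS,\qquad\text{where }\ \Delta_m:=\rho^{-\alpha m}\sum_{|\su|=m}Z_\su^\alpha D^\su .
\]
Given $\cG_1$, the sequence $(\Delta_m)$ is a nonnegative supermartingale, by Jensen's inequality and the recursion for $D$. It thus converges a.s. to a finite $\Delta$. By \eqref{late}, $H_{n,n}\to\Delta^{1/\alpha}\cS$ in law, which is the asserted convergence.

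Suppose that $\Delta=0$ a.s. Then $H_{n,n}\to0$ in probability, and by additivity the same holds for every $z$. Since $H_{0,n}=zH_n$, \eqref{late} and Fatou's lemma would give $z^s\,\E(D^{1/\alpha}\cS)^s\le Cz^{s/p}$ for all $z$, which is false. Hence $\P(\Delta>0)>0$. For a living parasite $\sv$, $\Delta$ is at least $\rho^{-\alpha|\sv|}$ times the corresponding limit for the descendants of $\sv$. Lemma \ref{01} therefore yields $\{\Delta>0\}=\Surv$ a.s.
\end{proof}

\section*{Glossary}
\begin{description}
\item[$\sv^k$, $\sv|t$, $x_t(\sv)$] host of level $k$, ancestor in generation $t$, and $t^{th}$ step of $\sv$
\item[$\cE$, $\gamma$] set of steps that produce a living parasite, and its measure
\item[$\cT_n^k$, $\cZ_n$] numbers of contaminated individuals of level $k$ and of parasites
\item[$\rho_k$] growth rate of $\cT^k_n$
\item[$q_k$, $S^k$, $h_k$] marginal step density, random walk and entropy of level $k$
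\item[$K$, $\Sigma$, $\beta$] levels of zero entropy, their covariance, and the persistence exponent
\item[$X$, $R$] passage processes of Brownian motion and of the random walk
\item[$\kappa$, $\Gamma(\kappa)$] profile of a pair of parasites, and its weight
\end{description}

\end{document}
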